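\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rM}{\langle r^2_{M,s}\rangle}
\newcommand{\rE}{\langle r^2_{E,s}\rangle}
\newcommand{\rr}{\langle r^2\rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ls}{\ell\!\!\!/}

\title{\bf An exact separation of long and short distance strangeness in the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We split the strange magnetic radius of the proton into long and short distance parts without using a regulator. The first part depends only on the density outside a radius $R$. The second equals a series of values of the spacelike form factor, so that it can be bounded and need not be discarded. We prove that this is the unique separation of range $R$ with the smallest possible bound. The long distance part is then calculated through order $p^4$ with exact baryon recoil. At $1/R=600$ MeV the hyperon poles supply less than 7.3\% of the leading chiral prediction. Finally, we eliminate the one remaining low energy constant and obtain a one loop relation between the two strange radii and the strange magnetic moment, which agrees with lattice QCD.
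\end{abstract}

\section{Introduction}

This paper asks which part of the strange magnetic radius of the nucleon comes from long distances, and how large the rest can be. At order $p^3$, chiral perturbation theory predicts this radius from a kaon loop with no free parameter~\cite{hms}. Donoghue, Holstein, Huber and Ross~\cite{dhhr} found that only 15--20\% of the prediction survives a momentum cutoff of 600 MeV. They argued that the remainder is spurious and should be dropped, and they proposed extending the analysis to order $p^4$. In dimensional regularization that order contains an unknown counterterm, whose natural size of 0.3 fm$^2$ exceeds the leading result~\cite{hprz}.

The cutoff argument provides no bound on the true short distance contribution. Kubis~\cite{kubis} raised four further objections. The cutoff is an additional parameter, it endangers the symmetries, it distorts the analytic structure, and it leaves the large recoil corrections untreated. Later calculations included higher order graphs~\cite{wlt} and made the regulator covariant and gauge invariant, with the result $\rM=-0.028(3)$ fm$^2$~\cite{hw}. They still depend on a model for the regulator. Peripheral densities~\cite{sw,ahvw} need no such model, but leave the interior undetermined. Meanwhile lattice QCD has reached the continuum limit at physical quark masses, and gives $\rM=-0.0121(29)$ fm$^2$~\cite{etm}.

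We replace the cutoff by an identity in which both the long and the short distance parts are properties of the physical form factor. No vertex or propagator is modified, and the sum of the two parts is independent of the separation radius $R$. The short distance part is at most $3R^2$ times the largest modulus of the spacelike form factor, and every other separation of the same range has a larger constant. These statements need only a dispersion relation, so they include all intermediate states and all orders of the chiral expansion. We then use the effective theory for the long distance part alone. That step is a one loop calculation, and we do not bound its higher order corrections.

\section{Notation}

We write $P=(p_i+p_f)/2$, $q=p_f-p_i$ and $t=q^2$. The Sachs form factors of the strange current are defined by
\begin{equation}\label{vertex}
\langle p_f|\bar s\gamma^\mu s|p_i\rangle=\bar u_f\Gamma^\mu u_i,\qquad
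\Gamma^\mu=G_M\Big(\gamma^\mu-\frac{mP^\mu}{P^2}\Big)+G_E\,\frac{mP^\mu}{P^2},
\end{equation}
with $G_M(0)=\mu_s$ and $G_E(0)=0$. For either form factor we assume the usual once subtracted dispersion relation, with an absolutely convergent integral starting at some $t_0>0$:
\begin{equation}\label{dr}
G(-Q^2)=G(0)-\frac{Q^2}{\pi}\int_{t_0}^\infty\frac{\im G(t)\,dt}{t\,(t+Q^2)},\qquad
\rr=6G'(0)=\frac6\pi\int_{t_0}^\infty\frac{\im G(t)}{t^2}\,dt .
\end{equation}

Distances are defined through the one dimensional density
\begin{equation}\label{sigma}
\sigma(x)=\frac1{2\pi}\int_{t_0}^\infty dt\;\im G(t)\,\frac{e^{-\sqrt t\,|x|}}{\sqrt t},\qquad
G(-Q^2)-G(0)=\int dx\,\sigma(x)\,(\cos Qx-1).
\end{equation}
This is the transverse density integrated over a line at distance $|x|$ from the center. It is also the three dimensional Fourier transform of $G$ integrated over a plane at that distance. In either picture, the values of $\sigma$ for $|x|>R$ involve only points farther than $R$ from the center.

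For the chiral calculation we keep the couplings of Ref.~\cite{dhhr}, namely $D=3/4$, $F=1/2$ and $F_\phi=102$ MeV. The masses are $m=939$ MeV, $m_\Lambda=1116$ MeV, $m_\Sigma=1193$ MeV and, for the kaon, $M=495$ MeV. Summed over charge states, the squared pseudovector couplings are
\begin{equation}
f_\Lambda^2=\frac{(D+3F)^2}{12F_\phi^2},\qquad
f_\Sigma^2=\frac{3(D-F)^2}{4F_\phi^2},\qquad f^2=f_\Lambda^2+f_\Sigma^2 .
\end{equation}
For $Y=\Lambda,\Sigma$ we set $g_Y^2=(m+m_Y)^2f_Y^2$ and $\Delta_Y=m_Y-m$. We also use
\begin{equation}
k^2=\frac t4-M^2,\qquad p^2=\frac t4-m^2,\qquad \tau=\frac{t}{4m^2}.
\end{equation}
The leading heavy baryon result~\cite{hms} has its cut at $t\ge4M^2$ and reads
\begin{equation}\label{lo}
\im G_M^{(0)}=-\frac{mf^2k^2}{8\sqrt t},\qquad
\rr_0=-\frac{mf^2}{8\pi M}=-0.132\ {\rm fm}^2 .
\end{equation}
Reference~\cite{dhhr} quotes $-0.162$ fm$^2$ because its magneton is defined with the average octet mass of 1151 MeV. We convert its results to nuclear magnetons, the unit used on the lattice.

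\section{Long Distance Contributions to $\rM$}

Choose a radius $R>0$ and define
\begin{equation}
w(t)=\frac{R\sqrt t}{\sinh(R\sqrt t)},\qquad Q_n=\frac{n\pi}{R}.
\end{equation}
Our starting point is that \emph{every form factor obeying Eq.~(\ref{dr}) satisfies}
\begin{equation}\label{main}
\rr=L+R^2G(0)+S,
\end{equation}
\emph{where}
\begin{equation}\label{LS}
L=\frac6\pi\int_{t_0}^\infty\frac{\im G(t)}{t^2}\,w(t)\,dt,\qquad
S=\frac{12R^2}{\pi^2}\sum_{n=1}^\infty\frac{(-1)^n}{n^2}\,G(-Q_n^2).
\end{equation}
To prove this we use the partial fraction expansion of $1/\sinh$, in the form
\begin{equation}\label{pf}
1-w(t)=-2t\sum_{n=1}^\infty\frac{(-1)^n}{t+Q_n^2}.
\end{equation}
The terms alternate and decrease, so the partial sums of the right side lie between 0 and 2. By dominated convergence we may integrate term by term against $\im G/t^2$. Equation~(\ref{dr}) then gives
\begin{equation}
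\rr-L=12\sum_{n=1}^\infty(-1)^n\,\frac{G(-Q_n^2)-G(0)}{Q_n^2},
\end{equation}
and Eq.~(\ref{main}) follows from $\sum(-1)^n/n^2=-\pi^2/12$.

The term $L$ is strictly a long distance quantity. Let $(u)_+=\max(u,0)$ and
\begin{equation}
h(x)=12R\sum_{j=0}^\infty\big(|x|-(2j+1)R\big)_+ ,
\end{equation}
which vanishes for $|x|\le R$. Summing a geometric series, we find
\begin{equation}
\int dx\,h(x)\,\frac{e^{-\sqrt t\,|x|}}{2\sqrt t}=\frac{6w(t)}{t^2},
\qquad\text{so that}\qquad L=\int_{|x|>R}dx\,h(x)\,\sigma(x).
\end{equation}
No change of the density inside $R$ affects $L$. By comparison, the regulator of Ref.~\cite{dhhr} with cutoff $\Lambda>M$ multiplies the two kaon discontinuity by $\Lambda^4/(\Lambda^2-M^2)^2$. At 600 MeV this changes the far tail of the density by a factor 9.8.

The other two terms of Eq.~(\ref{main}) form the short distance part. They are observables, and they obey
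\begin{equation}\label{bound}
|S|\le2R^2\sup_{n\ge1}|G(-Q_n^2)|,\qquad
|\rr-L|\le3R^2\sup_{n\ge0}|G(-Q_n^2)| .
\end{equation}

Could another weight do better? A general separation of this kind is an identity
\begin{equation}\label{gen}
\rr=\int_{[0,\infty)}G(-Q^2)\,d\nu(Q)+\frac6\pi\int\frac{\im G(t)}{t^2}\,w_\nu(t)\,dt ,
\end{equation}
where $\nu$ is a finite signed measure independent of $G$. We need it to hold only for single poles $G=1/(\lambda^2-t)$ of arbitrary mass $\lambda$. We say that it has range $R$ if $w_\nu(t)=O(e^{-R'\sqrt t})$ at large $t$ for every $R'<R$. This is the case whenever the last term is an integral of $\sigma$ against a polynomially bounded function that vanishes for $|x|<R$. The constant that replaces $3R^2$ in Eq.~(\ref{bound}) is the total variation $\|\nu\|$. We claim that \emph{every separation of range $R$ has}
\begin{equation}\label{opt}
\|\nu\|\ge3R^2,
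\end{equation}
\emph{with equality only for Eq.~(\ref{main}).}

For the proof put $h_\nu(x)=3x^2-\int\cos(Qx)\,d\nu(Q)$. Inserting a single pole into Eq.~(\ref{gen}) determines the Laplace transform of this continuous function:
\begin{equation}
\hat h(\lambda)=\int_0^\infty h_\nu(x)e^{-\lambda x}dx
=\frac6{\lambda^3}-\int\frac{\lambda\,d\nu(Q)}{\lambda^2+Q^2}
=\frac{6\,w_\nu(\lambda^2)}{\lambda^3}.
\end{equation}
We now use Phragm\'en's inversion argument. For $0<x_0<R'<R$, expansion of the outer exponential gives
\begin{equation}
\int_0^\infty h_\nu(x)\Big[1-\exp\big(-e^{\lambda(x_0-x)}\big)\Big]dx
=\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j!}\,e^{j\lambda x_0}\,\hat h(j\lambda).
\end{equation}
The right side is bounded by a constant times $\exp(e^{-\lambda(R'-x_0)})-1$, and vanishes as $\lambda\to\infty$. For $\lambda\ge1$ the bracket on the left lies between 0 and $\min(1,e^{x_0-x})$, so the left side tends to $\int_0^{x_0}h_\nu\,dx$. Since $x_0$ is arbitrary,
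\begin{equation}\label{cos}
\int\cos(Qx)\,d\nu(Q)=3x^2\qquad\text{for }0\le x\le R .
\end{equation}
Setting $x=R$ proves Eq.~(\ref{opt}). Equality requires $\nu$ to be concentrated where $|\cos QR|=1$, that is, at the points $Q_n$. Equation~(\ref{cos}) is then the cosine series of $3x^2$ on $[0,R]$. Its coefficients are $R^2$ and $12R^2(-1)^n/(n\pi)^2$, exactly those of Eq.~(\ref{main}), and this proves the claim.

Little is gained by treating $G(0)$ as known and not counting the weight at $Q=0$. Consider $g(Q)=\cos\sqrt{R^2Q^2+\pi^2/4}$. The difference $g(Q)-\cos QR$ is even, square integrable and entire of exponential type at most $R$. By the Paley--Wiener theorem, $g$ is therefore a superposition of $\cos Qx$ with $0\le x\le R$. Equation~(\ref{cos}) gives $\int g\,d\nu=-3g''(0)=6R^2/\pi$. As $g(0)=0$ and $|g|\le1$, the constant $2R^2$ in Eq.~(\ref{bound}) cannot be reduced below $6R^2/\pi\simeq1.91R^2$.

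Let us first apply the separation to the leading chiral result. With $a=2MR$, Eq.~(\ref{lo}) has the long distance fraction
\begin{align}
W(a)&=\frac32\int_1^\infty du\,\frac{u^2-1}{u^4}\,\frac{au}{\sinh au}\notag\\
&=-\frac{3\ln2}{2}\,a-\frac{9\zeta(3)}{8\pi^2}\,a^3
+\sum_{j=0}^\infty\frac{3\gamma_j\,a^{2j}}{(2j-1)(2j-3)}\qquad(a<\pi).\label{W}
\end{align}
Here $v/\sinh v=\sum\gamma_jv^{2j}=1-v^2/6+7v^4/360-\dots$. The second line is obtained by substituting $v=au$ and using two integrals that follow from Eq.~(\ref{pf}),
\begin{equation}
\int_0^\infty\frac{dv}{v^2}\Big(1-\frac v{\sinh v}\Big)=\ln2,\qquad
\int_0^\infty\frac{dv}{v^4}\Big(\frac v{\sinh v}-1+\frac{v^2}6\Big)=\frac{3\zeta(3)}{4\pi^2}.
\end{equation}
At $1/R=600$ MeV we find $W=0.167$, which confirms the estimate of Ref.~\cite{dhhr} without a regulator.

We can now test whether the other 83\% is spurious. For small $R$ the chiral short distance fraction is $1-W\simeq(3\ln2)MR$. It is linear in $R$, whereas Eq.~(\ref{bound}) makes it $O(R^2)$ for any bounded form factor. At $1/R=600$ MeV the chiral short distance part is $-0.110$ fm$^2$. With $\mu_s\simeq-0.02$~\cite{etm}, Eq.~(\ref{bound}) allows this only if $|G_M|$ reaches about 0.5 at some $Q^2\ge3.55$ GeV$^2$. The entire magnetic form factor of the proton has fallen to about 0.08 by then.

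Positivity also limits these values. Let $F_1^{ss}$ be the transverse structure function built from two strange currents. It is a sum of squares, in which the nucleon contributes $\frac12G_M^2\,\delta(1-x_B)$. Hence
\begin{equation}\label{dis}
|S_M|\le\frac{12R^2}{\pi^2}\sum_{n=1}^\infty\frac{\sqrt{{\cal M}(Q_n^2)}}{n^2},\qquad
{\cal M}(Q^2)=2\int_0^1dx_B\,x_BF_1^{ss}(x_B,Q^2),
\end{equation}
where the moment includes the elastic term. Up to radiative and power corrections, $\cal M$ is the momentum fraction of $s+\bar s$. This is about 0.05 at a scale of 2 GeV~\cite{mom}, and tends asymptotically to $3/(16+3n_f)\le0.12$. The chiral short distance part would need ${\cal M}$ to reach 0.25.

We turn to the calculation of $L$ through order $p^4$. Counterterms have no imaginary part and do not enter. The one loop graphs with a baryon-antibaryon cut are weighted by $e^{-2mR}$ or less, up to powers, and vanish to all orders in $1/m$ at fixed $R$. Only the two kaon cut remains. Let $\bar u_f(A+\ls B)u_i$ be the sum of the elastic $K^-p$ and $\bar K^0p$ amplitudes, where $\ell$ is the average antikaon momentum and $s=(P+\ell)^2$. The cutting rule gives
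\begin{equation}\label{cut}
\im\Gamma^\mu=\frac{k}{4\pi\sqrt t}\int\frac{d\Omega}{4\pi}\;\ell^\mu\,(A+\ls B),
\end{equation}
with $\ell\cdot q=0$, $\ell^2=-k^2$, $P^2=-p^2$ and $P\cdot\ell=pkz$. Averaging over the azimuth makes the replacements
\begin{equation}
\ell^\mu\to-\frac{kz}{p}P^\mu,\qquad
\ell^\mu\ls\to\frac{mk^2z^2}{p^2}P^\mu-\frac{k^2(1-z^2)}2\Big(\gamma^\mu-\frac{mP^\mu}{P^2}\Big)
\end{equation}
between the spinors. Comparison with Eq.~(\ref{vertex}) yields the standard projections~\cite{ff}
\begin{align}
\im G_M&=-\frac{k^3}{16\pi\sqrt t}\int_{-1}^1dz\,(1-z^2)\,B,\notag\\
\im G_E&=-\frac{k^3}{8\pi\sqrt t}\int_{-1}^1dz\,\Big(z^2B-\frac{pz}{mk}\,A\Big).\label{proj}
\end{align}

Only the part of the amplitude that is odd in $\ell$ survives in Eq.~(\ref{cut}). Through second order the tree amplitude is
\begin{equation}\label{tree}
A+\ls B=\sum_Y\frac{g_Y^2\,(\ls-\Delta_Y)}{m_Y^2-s}+c_0\,\ls+c\,\Big(\ls-\frac{P\cdot\ell}{m}\Big)
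+(\text{even in }\ell),
\end{equation}
where $c_0=3/(2F_\phi^2)-f^2=99.1$ GeV$^{-2}$. The first piece of $c_0$ is the Weinberg--Tomozawa term, which is $1/F_\phi^2$ for $K^-p$ and half as large for $\bar K^0p$. The second piece comes from the pseudovector Born graphs. With $\Omega=\gamma\cdot(P+\ell)$, these are $f_Y^2$ times
\begin{equation}
\frac{(\Omega-m)^2(\Omega-m_Y)}{m_Y^2-s}=\frac{(m+m_Y)^2(\Omega-m_Y)}{m_Y^2-s}-\Omega+m_Y+2m ,
\end{equation}
and $\Omega=m+\ls$ between the spinors on the right side. Among the second order contact terms, those containing quark masses are even in $\ell$. The others are bilinear in the meson momenta $\ell\pm q/2$, so their odd part contains $\ell^\mu q^\nu-\ell^\nu q^\mu$. Since $P\cdot q=0$ and $\bar u_f\,\gamma\cdot q\,u_i=0$, this can only be contracted with $\sigma_{\mu\nu}$. The Gordon identity then leaves the single constant $c$. At this order $c$ also represents the decuplet and the heavier resonances.

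For the angular integrals we define
\begin{equation}
\beta_Y=m_Y^2-m^2+M^2,\qquad \alpha_Y=\beta_Y+2k^2,\qquad y_Y=\frac{4p^2k^2}{\alpha_Y^2}.
\end{equation}
Then $m_Y^2-s=\alpha_Y-2pkz$ and
\begin{equation}\label{yid}
1-y_Y=\frac{\beta_Y^2+4m_Y^2k^2}{\alpha_Y^2}>0 .
\end{equation}
As $\beta_Y>0$, the denominator does not vanish for real or imaginary $p$. Thus for all $t\ge4M^2$ we have $\im G_{M,E}=-k^3B_{M,E}/(12\pi\sqrt t)$, with
\begin{align}
B_M&=\Pi_M+c_0+c, &\Pi_M&=\sum_Y\frac{g_Y^2}{\alpha_Y}\,\Phi_M(y_Y),\notag\\
B_E&=\Pi_E+c_0+c\,\tau, &\Pi_E&=\sum_Y\frac{g_Y^2}{\alpha_Y}\Big(1+\frac{2p^2\Delta_Y}{m\,\alpha_Y}\Big)\Phi_E(y_Y).\label{B}
\end{align}
In terms of $H(y)={\rm artanh}(\sqrt y)/\sqrt y$, the two functions are
\begin{equation}
\Phi_E=\frac32\int_{-1}^1\frac{z^2\,dz}{1-yz^2}=\frac{3(H-1)}y,\qquad
\Phi_M=\frac34\int_{-1}^1\frac{(1-z^2)\,dz}{1-yz^2}=\frac{3H-\Phi_E}2 .
\end{equation}

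These expressions pass several checks. At $t=4m^2$ they satisfy $B_E=B_M$. For $m_Y=m\to\infty$ the leading term of $B_M$ reproduces Eq.~(\ref{lo}). The next term contributes $-7f^2\ln(M/\mu)/(8\pi^2)$ to the magnetic radius, which is the logarithm quadratic in $D$ and $F$ in Ref.~\cite{hprz}. In the same limit $B_E$ tends at large $t$ to $3/(2F_\phi^2)+5f^2$, which gives the known logarithm in the electric radius~\cite{rmi}.

Recoil suppresses the hyperon poles along the whole cut. Let $\eta_Y(t)$ be the ratio of the pole contribution to $\im G_M$ to the corresponding term of Eq.~(\ref{lo}). With $\rho=k/\alpha_Y$,
\begin{equation}
\eta_Y=\frac{2(m+m_Y)^2}{3\pi m}\,\rho\,\Phi_M(y_Y)>0 .
\end{equation}
If $y_Y\le0$, then $\Phi_M\le1$, and $\alpha_Y^2\ge8\beta_Yk^2$ gives $\rho\,\Phi_M\le1/\sqrt{8\beta_Y}$. If $y_Y\ge0$, we use the convexity of $\Phi_M$ together with $\Phi_M(0)=1$ and $\Phi_M(1)=3/2$. Equation~(\ref{yid}) then gives
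\begin{equation}
\rho\,\Phi_M\le\rho\Big(1+\frac{y_Y}2\Big)\le\rho\Big(\frac32-2m_Y^2\rho^2\Big)\le\frac1{2m_Y}.
\end{equation}
It follows that for every $t$
\begin{equation}
\eta_Y(t)\le\frac{(m+m_Y)^2}{3\pi m\,\min\big(m_Y,\sqrt{2\beta_Y}\big)} .
\end{equation}
The right side is 0.4325 for the $\Lambda$ and 0.4305 for the $\Sigma$. Since $w$ is positive, \emph{at every separation radius}
\begin{equation}\label{recoil}
0<\frac{L_M^{\rm pole}}{\rr_0}<0.433\;W(2MR).
\end{equation}
Table~\ref{t1} compares this with the cutoff calculation. Its last row uses the quadrature described in the next section. The contact terms must be added to the poles, and the complete result through order $p^4$ at $1/R=600$ MeV is
\begin{equation}\label{LM}
L_M=-\Big(0.0084+0.0072\,\frac{c_0+c}{100\ {\rm GeV}^{-2}}\Big)\ {\rm fm}^2 .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
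$1/R$ or cutoff [MeV] & 400 & 500 & 600 & 700\\ \hline\hline
cutoff, octet~\cite{dhhr} & 0.107 & 0.152 & 0.197 & 0.240\\ \hline
cutoff, octet and decuplet~\cite{dhhr} & 0.085 & 0.119 & 0.153 & 0.184\\ \hline
static limit, Eq.~(\ref{W}) & 0.067 & 0.116 & 0.167 & 0.217\\ \hline
poles with recoil, upper bound (\ref{recoil}) & 0.029 & 0.051 & 0.073 & 0.094\\ \hline
poles with recoil, value & 0.025 & 0.044 & 0.063 & 0.082\\ \hline
\end{tabular}
\caption{Long distance contributions as fractions of $\rr_0$.}\label{t1}
\end{table}

Several ingredients of this section have earlier sources. For a density confined to $|x|\le R$ one has $L=0$, and Eqs.~(\ref{main}) and (\ref{bound}) reduce to an interpolation formula of the Riesz--Boas type and to Bernstein's inequality~\cite{boas}. The step from Eq.~(\ref{cos}) to Eq.~(\ref{opt}) is the classical extremal argument for such formulas. The combination $R^2G(0)+S$ is also the second moment in a periodic box of length $2R$, as used in lattice determinations of slopes~\cite{lel,alex}. In that setting $L$ is a finite volume error, while here the box is deliberately small and $L$ is the quantity to be calculated. Weights that trade the unphysical cut against spacelike data were used in Ref.~\cite{gis}, and the exponential filtering of spectral functions by distance is the basis of Refs.~\cite{sw,ahvw}. Constraining an elastic form factor by inelastic moments is likewise an old idea~\cite{deruj}. The relativistic $\Lambda$ Born term was given in Ref.~\cite{mhd}, where it was shown to violate unitarity above the $N\bar N$ threshold.\footnote{Our Weinberg--Tomozawa term is twice the one printed in Ref.~\cite{mhd}. Its normalization is confirmed by the electric logarithm quoted above.} To our knowledge, the use of Eq.~(\ref{main}) as the optimal separation of a hadronic radius, the bounds (\ref{dis}) and (\ref{recoil}), and the relation derived next are new.

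\section{A relation between the strange matrix elements}

The separation applies equally to the electric radius, for which $G_E(0)=0$. Ordinary chiral perturbation theory has an independent counterterm for each radius at order $p^4$. The two long distance parts, however, share the single constant $c$, which can therefore be eliminated.

We put $t=4M^2\cosh^2\theta$ and define
\begin{equation}\label{ints}
\{Z,\;Z',\;I_M,\;I_E\}=\int_0^\infty d\theta\,\tanh^4\theta\;w(t)\,\{1,\;\tau,\;\Pi_M,\;\Pi_E\}.
\end{equation}
Equations~(\ref{LS}) and (\ref{B}) become
\begin{equation}
L_M=-\frac{I_M+(c_0+c)Z}{8\pi^2}+\delta_M,\qquad
L_E=-\frac{I_E+c_0Z+cZ'}{8\pi^2}+\delta_E ,
\end{equation}
where $\delta_{M,E}$ denote all long distance contributions beyond the one loop kaon cut. With $\xi=Z/Z'$ we obtain
\begin{equation}\label{rel}
\rM=R^2\mu_s+\xi\,\rE+K+(S_M-\xi S_E)+(\delta_M-\xi\delta_E),
\end{equation}
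in which
\begin{equation}
K=-\frac{I_M-\xi I_E+(1-\xi)\,c_0Z}{8\pi^2}
\end{equation}
depends only on $R$, the masses, $D$, $F$ and $F_\phi$.

The integrands in Eq.~(\ref{ints}) are smooth, even and rapidly decreasing. We use the trapezoidal rule with step $1/2$, which can be carried out by hand from Table~\ref{t2}. As a check, the same rule gives $W=0.1676$ at 600 MeV, against $0.1669$ from the series (\ref{W}).

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\theta$ & 0.5 & 1.0 & 1.5 & 2.0 & 2.5 & 3.0\\ \hline\hline
$\tau$ & 0.3534 & 0.6617 & 1.538 & 3.933 & 10.45 & 28.17\\ \hline
$\Pi_M$ [GeV$^{-2}$] & 240.9 & 140.8 & 71.3 & 32.4 & 13.6 & 5.4\\ \hline
$\Pi_E$ [GeV$^{-2}$] & 154.6 & 117.6 & 85.5 & 56.3 & 33.3 & 17.8\\ \hline
\end{tabular}
\caption{The functions of Eq.~(\ref{B}) at the quadrature points.}\label{t2}
\end{table}

At $1/R=600$ MeV, and apart from its last two brackets, Eq.~(\ref{rel}) reads
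\begin{equation}\label{rel600}
\rM=0.817\,\rE+(0.108\,\mu_s-0.0035)\ {\rm fm}^2 .
\end{equation}
We test it with the lattice results~\cite{etm}
\begin{gather}
\mu_s=-0.01792(195)(18),\qquad \rE=-0.00545(49)(26)\ {\rm fm}^2,\notag\\
\rM=-0.01212(280)(72)\ {\rm fm}^2 ,\label{lat}
\end{gather}
taking the first two as input. To indicate the possible size of the series $S_{M,E}$ we make the explicit assumption
\begin{equation}\label{prior}
|G_{E,M}(-Q_n^2)|\le\big(1+Q_n^2/0.71\,{\rm GeV}^2\big)^{-2}\qquad(n\ge1).
\end{equation}
This allows each strange form factor to be about a third of the magnetic form factor of the proton. The magnetic ratio at $Q^2=0$ is below 1\%. The results are collected in Table~\ref{t3}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
$1/R$ or cutoff [MeV] & 400 & 500 & 600 & 700\\ \hline\hline
$Z$ & 0.0484 & 0.0930 & 0.1460 & 0.2034\\ \hline
$\xi$ & 1.148 & 0.959 & 0.817 & 0.707\\ \hline
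$I_M$ [GeV$^{-2}$] & 6.71 & 11.73 & 16.96 & 21.99\\ \hline
$I_E$ [GeV$^{-2}$] & 5.56 & 10.16 & 15.25 & 20.42\\ \hline
$K$ [fm$^2$] & $0.0002$ & $-0.0012$ & $-0.0035$ & $-0.0066$\\ \hline\hline
$R^2\mu_s+\xi\rE+K$ [fm$^2$] & $-0.0104$ & $-0.0092$ & $-0.0099$ & $-0.0119$\\ \hline
bound on $|S_M-\xi S_E|$ [fm$^2$] & 0.063 & 0.019 & 0.007 & 0.003\\ \hline\hline
$\rM$ of Ref.~\cite{dhhr}, octet [fm$^2$] & $-0.014$ & $-0.020$ & $-0.026$ & $-0.032$\\ \hline
the same with decuplet [fm$^2$] & $-0.011$ & $-0.016$ & $-0.020$ & $-0.024$\\ \hline
\end{tabular}
\caption{The relation (\ref{rel}), with $\mu_s$ and $\rE$ from the lattice. The bound assumes Eq.~(\ref{prior}).}\label{t3}
\end{table}

The central value stays between $-0.009$ and $-0.012$ fm$^2$ over a range in which the cutoff result doubles. The input errors contribute about 0.001 fm$^2$ or less. All four values are within about one standard deviation of the lattice magnetic radius, which was not used. The nonlocal calculation~\cite{hw} is almost four combined standard deviations away, although it should be said that neither it nor Ref.~\cite{dhhr} uses any strange matrix element as input. At 600 MeV the electric radius implies $c\simeq-105$ GeV$^{-2}$, a size comparable to $c_0$.

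This agreement does not prove that $\delta_M$ and $\delta_E$ are small. They contain the $\omega$ and $\phi$ resonances, whose separate effects are large in dispersive estimates~\cite{hprz}. Moreover, at 600 MeV the weight $w$ is still 0.27 at the $N\bar N$ threshold. For smaller $R$ the tree amplitude is used ever farther outside its domain, and at $1/R=1$ GeV the central value has moved to $-0.022$ fm$^2$.

We can avoid the chiral expansion altogether by reading Eq.~(\ref{main}) in the opposite direction. At 600 MeV, Eqs.~(\ref{lat}) and (\ref{prior}) give
\begin{equation}
L_M^{\rm QCD}=\rM-R^2\mu_s-S_M=(-0.010\pm0.003\pm0.004)\ {\rm fm}^2 .
\end{equation}
The first error is that of the lattice, and the second is the bound on $S_M$. This determination includes the vector mesons, the three pion continuum and all excited hyperons. It amounts to $(8\pm2\pm3)\%$ of the leading chiral prediction.

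\section{Conclusions}

The long and short distance parts of the strange magnetic radius can be separated exactly, and the requirement of the smallest short distance bound fixes the separation uniquely. The short distance part is given by the magnetic moment and by the form factor at $Q=n\pi/R$. This makes the diagnosis of Ref.~\cite{dhhr} quantitative. For the discarded piece of the leading chiral loop to be physical, the strange form factor at large $Q^2$ would have to be several times that of the whole proton.

Through order $p^4$ the long distance part contains one low energy constant. The hyperon poles are suppressed by more than a factor of two relative to the static limit at every separation radius. Eliminating the constant gives Eq.~(\ref{rel}), which is satisfied by present lattice results. This one loop relation does not compete in accuracy with the direct lattice determination. Its two remainders are, however, separately accessible. One requires the strange form factors at a few spacelike momenta, and the other requires only exponentially weighted integrals of their spectral functions.

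\begin{thebibliography}{99}
\bibitem{hms} T.~R.~Hemmert, U.-G.~Mei\ss ner and S.~Steininger, Phys.\ Lett.\ B {\bf 437}, 184 (1998); T.~R.~Hemmert, B.~Kubis and U.-G.~Mei\ss ner, Phys.\ Rev.\ C {\bf 60}, 045501 (1999).
\bibitem{dhhr} J.~F.~Donoghue, B.~R.~Holstein, T.~Huber and A.~Ross, arXiv:hep-ph/0412035.
\bibitem{hprz} H.-W.~Hammer, S.~J.~Puglia, M.~J.~Ramsey-Musolf and S.-L.~Zhu, Phys.\ Lett.\ B {\bf 562}, 208 (2003).
\bibitem{kubis} B.~Kubis, arXiv:nucl-th/0504004.
\bibitem{wlt} P.~Wang, D.~B.~Leinweber and A.~W.~Thomas, Phys.\ Rev.\ D {\bf 89}, 033008 (2014).
\bibitem{hw} F.~He and P.~Wang, arXiv:1805.11986.
\bibitem{sw} M.~Strikman and C.~Weiss, Phys.\ Rev.\ C {\bf 82}, 042201 (2010); C.~Granados and C.~Weiss, JHEP {\bf 01}, 092 (2014).
\bibitem{ahvw} J.~M.~Alarc\'on, A.~N.~Hiller Blin, M.~J.~Vicente Vacas and C.~Weiss, arXiv:1703.04534.
\bibitem{etm} C.~Alexandrou {\it et al.}, arXiv:2603.26600 and arXiv:2603.26591.
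\bibitem{mom} C.~Alexandrou {\it et al.}, Phys.\ Rev.\ D {\bf 101}, 094513 (2020).
\bibitem{ff} W.~R.~Frazer and J.~R.~Fulco, Phys.\ Rev.\ {\bf 117}, 1603 and 1609 (1960).
\bibitem{rmi} M.~J.~Ramsey-Musolf and H.~Ito, Phys.\ Rev.\ C {\bf 55}, 3066 (1997).
\bibitem{boas} R.~P.~Boas, {\it Entire Functions} (Academic Press, 1954), Chap.~11.
\bibitem{lel} L.~Lellouch {\it et al.}, Nucl.\ Phys.\ B {\bf 444}, 401 (1995).
\bibitem{alex} C.~Alexandrou {\it et al.}, arXiv:2002.06984; X.~Feng, Y.~Fu and L.-C.~Jin, Phys.\ Rev.\ D {\bf 101}, 051502 (2020).
\bibitem{gis} B.~V.~Geshkenbein, B.~L.~Ioffe and M.~A.~Shifman, Yad.\ Fiz.\ {\bf 20}, 128 (1974).
\bibitem{deruj} A.~De R\'ujula, Phys.\ Rev.\ Lett.\ {\bf 32}, 1143 (1974); D.~J.~Gross and S.~B.~Treiman, Phys.\ Rev.\ Lett.\ {\bf 32}, 1145 (1974).
\bibitem{mhd} M.~J.~Musolf, H.-W.~Hammer and D.~Drechsel, Phys.\ Rev.\ D {\bf 55}, 2741 (1997), arXiv:hep-ph/9610402.
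\end{thebibliography}

\end{document}
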